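\documentclass[12pt,letterpaper,reqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}

\title{A short proof of non-explosion by Stratonovich noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, elementary proof of Maurelli's theorem that a Stratonovich noise stops ODEs with drifts of polynomial growth from exploding, in every dimension $d\ge2$. The only matrix computation is the trace of a reflection. The same computation yields an invariant measure and shows that the condition on the exponents is optimal.
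\end{abstract}

\section{Introduction and main result}

Solutions of the ODE $dX=b(X)dt$ on $\R^d$ need not exist for all times when $b$ grows faster than linearly. For $b(x)=|x|^{m-1}x$ with $m>1$, the quantity $|X|^{1-m}$ decreases at constant speed, so every nonzero solution reaches infinity in finite time. Maurelli \cite{Mau20} found a Stratonovich noise which removes this explosion when $d\ge2$, and the purpose of this note is to give a simpler proof of his theorem. The perturbed equation is
\begin{align}
dX=b(X)dt+\sigma(X)\circ dW,\quad X_0=x_0\in\R^d,\label{eq:SDE}
\end{align}
where $W$ is a Brownian motion in $\R^d$, the filtration satisfies the usual conditions, and the integral is in the Stratonovich sense. The hypotheses are those of \cite{Mau20}:

\begin{assumption}\label{hp}
The maps $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ are such that $\sigma$ is $C^1$ and both $b$ and $D\sigma$ are locally Lipschitz. There are constants $m>1$, $\eta>(m-1)/2$, $C\ge0$ and $R>0$ with
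\begin{align*}
|b(x)|&\le C(1+|x|^m) &&\text{for all }x,\\
\sigma(x)&=|x|^{\eta+1}\left(I_d-\Big(1+\frac1\eta\Big)\frac{xx^T}{|x|^2}\right) &&\text{for }|x|\ge R.
\end{align*}
\end{assumption}

Here $I_d$ is the identity matrix. No non-degeneracy of $\sigma$ is assumed for $|x|<R$.

\begin{theorem}[{\cite[Theorem 1.2]{Mau20}}]\label{thm:main}
Let $d\ge2$ and let Assumption \ref{hp} hold. Then, for every $x_0$, the SDE \eqref{eq:SDE} has a unique strong solution defined for all $t\ge0$.
\end{theorem}

The idea is to pass to the scalar process $\log|X|$ \emph{before} converting to It\^o form. The It\^o--Stratonovich correction of this process is a negative multiple of the trace of a reflection of $\R^d$. That trace is $d-2$, so the correction can be discarded when $d\ge2$. What remains has drift at most of order $|X|^{m-1}$ and quadratic variation at the much larger rate $|X|^{2\eta}/\eta^2$. Taking the logarithm once more turns this quadratic variation into an inward drift.

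Section \ref{sec:proof} contains the whole proof. Sections \ref{sec:inv} and \ref{sec:counterex} record two by-products: an invariant measure with polynomial moments, and explosion when $\eta\le(m-1)/2$.

Two proofs of Theorem \ref{thm:main} appear in \cite{Mau20}. The first uses the inversion $x\mapsto|x|^{-\eta-1}x$ to obtain an SDE with additive noise and singular drift. It then relies on the results of \cite{FF11} for $L^p$ drifts, including equivalence with the Wiener measure, on the polarity of points for Brownian motion, and on the strong Markov property. None of these is used here.

The second proof is the simplest earlier one that we know, and the closest to ours. It shows that $V=(\log|x|)^\alpha$, $0<\alpha<1$, is a Lyapunov function. For this it needs the It\^o form of the $d$-dimensional equation \eqref{eq:SDE}, whose derivation is left to the reader there. It also needs the matrices $\sigma\sigma^T$ and $D^2V$ and the trace of their product, and the decisive sign appears at the end through the cancellation
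\begin{align*}
\Big(1+\frac1\eta\Big)\Big(d-1-\frac1\eta\Big)-\Big(d-1-\frac1{\eta^2}\Big)=\frac{d-2}{\eta}.
\end{align*}
Our argument is also of Lyapunov type, and the use of a concave function of $\log|x|$ for $d=2$ comes from that proof. The simplification is that the It\^o drift of $X$, the matrices $D\sigma$, $\sigma\sigma^T$ and $D^2V$, and the cancellation above are never computed. In their place we differentiate the vector field $|x|^{\eta-1}x$ once.

As noted in \cite{Mau20}, the theorem can also be deduced from Khasminskii's integral test \cite{Kha60} (see \cite{BX26} for a recent account), and for $d\ge3$ from the criteria in \cite{AMR08,Gar88}. These routes again start from the It\^o coefficients of \eqref{eq:SDE}. Bagnara \cite{Bag23} treats a family of similar Stratonovich noises in Hilbert spaces, with the Lyapunov function $\log\|x\|$; for the equation \eqref{eq:SDE} his condition on the noise reads $d>2$. For logarithmic Lyapunov functions with It\^o noise, see e.g.~\cite{BMX25,CZ26}. The stopping argument which ends our proof is Khasminskii's \cite[Theorem 3.5]{Kha12}, and we write it out. Iterated logarithms are classical test functions in critical recurrence problems, see \cite{Lam60,MAI95}.

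\section{Proof}\label{sec:proof}

We use two textbook facts, valid for any coefficients with the regularity in Assumption \ref{hp} (see e.g.~\cite[Chapters III--V]{IW89}). The first is local well-posedness: \eqref{eq:SDE} has a unique maximal strong solution $X$, whose lifetime $\tau$ is the increasing limit of the times $\tau_n=\inf\{t\ge0\mid |X_t|\ge n\}$.

The second is It\^o's formula for Stratonovich equations. If $u:\R^d\to\R$ is smooth, then $U=u(X)$ satisfies, on $[0,\tau)$,
\begin{align}
\begin{gathered}
dU=a(X)dt+h(X)\cdot dW,\\
h:=\sigma^T\nabla u,\qquad a:=b\cdot\nabla u+\tfrac12\tr[Dh\,\sigma],
\end{gathered}\label{eq:Ito}
\end{align}
where $(Dh)_{kj}=\partial_jh_k$. Indeed, the chain rule gives $dU=(b\cdot\nabla u)(X)dt+h(X)\circ dW$, and $d[h_k(X),W^k]=(Dh\,\sigma)_{kk}(X)dt$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply \eqref{eq:Ito} to a smooth function $u\ge1$ with $u(x)=\log|x|$ for $|x|\ge3$. Let $r=|x|>R\vee3$. By Assumption \ref{hp}, $\sigma(x)$ is symmetric and
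\begin{align*}
\sigma(x)\ \text{ acts as }\ -r^{\eta+1}/\eta\ \text{ on }x\quad\text{and as }\ r^{\eta+1}\ \text{ on }x^\perp.
\end{align*}
Since $\nabla u(x)=x/r^2$, we get $h(x)=-r^{\eta-1}x/\eta$, and so
\begin{align*}
Dh(x)\ \text{ acts as }\ -r^{\eta-1}\ \text{ on }x\quad\text{and as }\ -r^{\eta-1}/\eta\ \text{ on }x^\perp.
\end{align*}
Thus $Dh\,\sigma$ is $-r^{2\eta}/\eta$ times the reflection across $x^\perp$. This reflection has trace $d-2\ge0$, whence
\begin{align}
a(x)=\frac{x\cdot b(x)}{r^2}-\frac{d-2}{2\eta}\,r^{2\eta}\le 2Cr^{m-1},\qquad |h(x)|^2=\frac{r^{2\eta}}{\eta^2}.\label{eq:ah}
\end{align}

By the one-dimensional It\^o formula,
\begin{align}
d\log U=F(X)dt+\frac{h(X)}{U}\cdot dW,\qquad F:=\frac1u\Big(a-\frac{|h|^2}{2u}\Big),\label{eq:log}
\end{align}
and \eqref{eq:ah} gives, for $r>R\vee3$,
\begin{align}
F(x)\le\frac1{\log r}\Big(2Cr^{m-1}-\frac{r^{2\eta}}{2\eta^2\log r}\Big).\label{eq:F}
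\end{align}
This is negative for large $r$, because $2\eta>m-1$. Being continuous, $F$ is therefore bounded above on $\R^d$ by a constant $K\ge0$.

Let $t\ge0$ and $n>|x_0|\vee3$. Up to time $t\wedge\tau_n$, the stochastic integral in \eqref{eq:log} has a bounded integrand, hence mean zero. As $\log U\ge0$, we obtain
\begin{align}
\bP\{\tau_n\le t\}\,\log\log n\le\bE[\log U_{t\wedge\tau_n}]\le\log u(x_0)+Kt.\label{eq:exit}
\end{align}
Letting $n\to\infty$ gives $\bP\{\tau\le t\}=0$ for every $t$, so $\tau=\infty$ almost surely.
\end{proof}

The second logarithm is needed only for $d=2$. For $d\ge3$, the function $a$ is already bounded above by \eqref{eq:ah}, and the last step applies to $U$ itself.

\section{Invariant measures}\label{sec:inv}

In \cite[Section 4]{Mau20} the Lyapunov function also produces an invariant measure. Here we check that this consequence survives the simplification.

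\begin{proposition}
In the setting of Theorem \ref{thm:main}, there is an invariant probability measure $\mu$ for \eqref{eq:SDE} such that $\int|x|^q\mu(dx)<\infty$ for all $0<q<2\eta$.
\end{proposition}

\begin{proof}
For such $q$, the bound \eqref{eq:F} gives $F(x)\le K_q-|x|^q$ on $\R^d$, with a constant $K_q\ge0$. Take expectations in \eqref{eq:log} at time $t\wedge\tau_n$, use $\log U\ge0$ and let $n\to\infty$. This yields
\begin{align*}
\frac1t\int_0^t\bE[|X_s|^q]\,ds\le K_q+\frac{\log u(x_0)}{t}.
\end{align*}
So the measures $t^{-1}\int_0^t\mathrm{Law}(X_s)\,ds$ have a weak limit point $\mu$ as $t\to\infty$, and $\int|x|^q\mu(dx)\le K_q$ for every such $q$. For $f\in C_b(\R^d)$, the map $x_0\mapsto\bE[f(X_t)]$ is continuous: by \eqref{eq:exit}, it is a locally uniform limit of the corresponding maps for SDEs with truncated, globally Lipschitz coefficients. For a semigroup preserving $C_b(\R^d)$, every weak limit point of the time averages is invariant (the Krylov--Bogoliubov theorem). Hence $\mu$ is invariant.
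\end{proof}

Let $L$ be the generator of \eqref{eq:SDE} and $V=1+\log u$. Then $LV=F$, and \eqref{eq:F} also gives $LV\le K'-V^2$ for a constant $K'$. This is the super-Lyapunov property of \cite{AKM12}, which \cite{Mau20} combines with a minorization condition to study geometric ergodicity. We do not revisit that part.

\section{Counterexample at the critical exponent}\label{sec:counterex}

The two identities in \eqref{eq:ah} do not depend on the growth of $b$, so they also locate the onset of explosion. For $\kappa\ge1$ and $r>1$ we set
\begin{align*}
\beta_\kappa(r)=r^{2\eta+2}\Big(\frac{d-2}{2\eta}+\frac{\kappa}{2\eta^2\log r}\Big).
\end{align*}

\begin{proposition}\label{prop:sharp}
Let $d\ge2$, let $b$ be locally Lipschitz, and let $\sigma$ be as in Assumption \ref{hp}, with an arbitrary $\eta>0$.
\begin{itemize}
\item[(i)] If $x\cdot b(x)\le\beta_1(|x|)$ for all large $|x|$, then $\tau=\infty$ almost surely, for every $x_0$.
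\item[(ii)] If, for some $\kappa>1$, $x\cdot b(x)\ge\beta_\kappa(|x|)$ for all large $|x|$, then $\bP\{\tau<\infty\}\to1$ as $|x_0|\to\infty$.
\end{itemize}
\end{proposition}

Part (ii) applies to $b(x)=C|x|^{m-1}x$ when $\eta=(m-1)/2$ and $C>(d-2)/(2\eta)$, and also when $\eta<(m-1)/2$ and $C>0$. Hence the condition $\eta>(m-1)/2$ in Theorem \ref{thm:main} cannot be relaxed in any dimension. The proposition could also be derived from Khasminskii's test \cite{Kha60}, and an analogous logarithmic threshold for Markov chains is in \cite{MAI95}. To prove (ii) directly, we replace $\log U$ by a negative power of $U$.

\begin{proof}
By the identities in \eqref{eq:ah}, the hypothesis of (i) says that $a\le|h|^2/(2u)$ outside a ball. So $F$ is bounded above and \eqref{eq:exit} holds, which proves (i).

The hypothesis of (ii) says that $a\ge\kappa|h|^2/(2u)$ outside a ball. Fix $0<p<\kappa-1$. The drift of $U^{-p}$ is $G(X)$, where
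\begin{align*}
G=-\frac{p}{u^{p+1}}\Big(a-(p+1)\frac{|h|^2}{2u}\Big)\le-\frac{p(\kappa-1-p)\,r^{2\eta}}{2\eta^2(\log r)^{p+2}}\le-1
\end{align*}
for $r=|x|\ge r_0$, with $r_0>R\vee3$ large enough. Let $r_0<|x_0|<n$ and $\theta=\inf\{t<\tau\mid|X_t|\le r_0\}$. Taking expectations at the time $S=t\wedge\theta\wedge\tau_n$, we find
\begin{align*}
\bE[U_S^{-p}]+\bE[S]\le(\log|x_0|)^{-p}.
\end{align*}
Let $n,t\to\infty$. The second term shows that $\theta\wedge\tau<\infty$ almost surely, and the first that $\bP\{\theta<\tau\}(\log r_0)^{-p}\le(\log|x_0|)^{-p}$. Therefore
\begin{align*}
\bP\{\tau<\infty\}\ge1-\Big(\frac{\log r_0}{\log|x_0|}\Big)^p,
\end{align*}
which proves (ii).
\end{proof}

\end{document}
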